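\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\mcC}{\mathcal{C}}

\title{Counting error correcting codes by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that for fixed $q$ and $0<t\le(1-q^{-1})n-2\sqrt{n\log n}$, there are at most $2^{(1+o(1))H_q(n,t)}$ codes in $[q]^n$ that correct $t$ errors, where $H_q(n,t)$ is the Hamming bound. This theorem is due to Dong, Mani, and Zhao, and it settled a conjecture of Balogh, Treglown, and Wagner. In place of their container argument, we use H\"older's inequality and an induction on the number of vertices.
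\end{abstract}

\maketitle

\section{Introduction}

The \emph{Hamming distance} $d(x,y)$ of two words $x,y\in[q]^n$ counts the coordinates $i$ with $x_i\ne y_i$. A set $\mcC\subseteq[q]^n$ is a \emph{$t$-error correcting code} if $d(x,y)\ge 2t+1$ for all distinct $x,y\in\mcC$. The problem of counting these codes goes back to Sapozhenko~\cite{Sap05}.

A \emph{Hamming ball} $B(x,r):=\{y\in[q]^n:d(x,y)\le r\}$ has
\[
V_q(n,r):=\sum_{j=0}^r\binom nj(q-1)^j
\]
elements. The balls of radius $t$ around the words of a $t$-error correcting code are disjoint, so the size of the code cannot exceed the \emph{Hamming bound}
\[
H_q(n,t):=\frac{q^n}{V_q(n,t)}.
\]
When some code attains this bound, as the Hamming codes do, its subsets alone give $2^{H_q(n,t)}$ codes.

Using graph containers, Balogh, Treglown, and Wagner~\cite{BTW16} obtained the upper bound $2^{(1+o(1))H_q(n,t)}$ for $q=2$ and $t=o(n^{1/3}(\log n)^{-2/3})$, and conjectured that the restriction on $t$ could be relaxed. Dong, Mani, and Zhao~\cite{DMZ} confirmed this, and their method was later adapted to the Lee metric by Willenborg, Horlemann, and Weger~\cite{WHW}. We give a simpler proof of the full theorem.

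\begin{theorem}[Dong, Mani, and Zhao~\cite{DMZ}]\label{t:main}
Let $q\ge2$ be fixed, let $\theta=1-1/q$, and let $t=t(n)$ be a positive integer.
\begin{enumerate}
\item[(a)] If $t\le10\sqrt n$, then $[q]^n$ contains at most $2^{(1+o(1))H_q(n,t)}$ $t$-error correcting codes.
\item[(b)] If $10\sqrt n<t\le\theta n-2\sqrt{n\log n}$, then $[q]^n$ contains $2^{o(H_q(n,t))}$ $t$-error correcting codes.
\item[(c)] For a suitable constant $c_q>0$, if $t>\theta n-c_q\sqrt{n\log n}$, then $H_q(n,t)=O(n^{1/10})$.
\end{enumerate}
\end{theorem}

The first arXiv version of~\cite{DMZ} states (b) with a large constant $C_q$ in place of $2$. In the range of (c), the $q^n$ singletons already rule out a bound of the form $2^{O(H_q(n,t))}$.

The difficulty lies in (a). The proof in~\cite{DMZ} runs a two-stage container algorithm with an early stopping rule. Each stage has its own supersaturation lemma, and the case $t<60$ is referred to~\cite{BTW16}. Our main observation is that H\"older's inequality yields a single supersaturation bound that is \emph{superlinear}: in any set of $xH_q(n,t)$ words with $x\ge1$, some word is within distance $2t$ of $\Delta\gtrsim n^{1/10}(x-1)^{6/5}$ others. Roughly speaking, deleting such a word lowers the logarithm of our bound on the number of codes by $(\log\Delta)/\Delta$. Because $6/5>1$, these contributions are summable over all $x\ge1+\eps$ at once. A direct induction therefore suffices, with no containers, fingerprints or stages, and it covers every $1\le t\le10\sqrt n$.

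Section~\ref{sec:count} contains the induction and deduces (a) from the supersaturation bound. That bound is proved in Section~\ref{sec:supersat}, using one estimate on intersections of balls from Section~\ref{sec:balls}. For (b), in Section~\ref{sec:large}, we follow~\cite{DMZ} in applying the Elias bound; we include its standard proof and shorten the subsequent calculation. Part (c), proved in~\cite{DMZ} by the Berry--Esseen theorem, is derived in Section~\ref{sec:balls} from the ratio of consecutive sphere sizes. No result from the references is assumed.

\textit{Remarks about notation.} We abbreviate $V(r)=V_q(n,r)$ and $H=H_q(n,t)$, and keep $\theta=1-1/q$. Logarithms are natural and $n$ is sufficiently large. Both $f\lesssim g$ and $g\gtrsim f$ mean $f=O(g)$, where the implied constant depends only on $q$.

\section{Counting argument}\label{sec:count}

Let $G$ be the graph on $[q]^n$ in which distinct words $u,v$ are joined when $d(u,v)\le2t$. Its independent sets are exactly the $t$-error correcting codes. For a graph $F$, let $i(F)$ be its number of independent sets, $\Delta(F)$ its maximum degree, and $F[S]$ its subgraph induced on $S$.

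Part (a) rests on two lemmas. The proof of the first is postponed to Section~\ref{sec:supersat}.

\begin{lemma}[Supersaturation]\label{lem:supersat}
If $1\le t\le10\sqrt n$ and $S\subseteq[q]^n$ satisfies $|S|\ge H$, then
\[
\Delta(G[S])\gtrsim n^{1/10}\left(\frac{|S|}{H}-1\right)^{6/5}.
\]
\end{lemma}

The second lemma holds for all graphs. The idea of branching at a vertex of maximum degree comes from Kleitman and Winston~\cite{KW82} (see~\cite{Sam15}), and Buci\'c, Fox, and Pham~\cite{BFP} gave an inductive proof of a version of their lemma. The weights below are modeled on the usual analysis of branching algorithms~\cite{FK10}; we let them vary with the number of remaining vertices.

\begin{lemma}[Counting]\label{lem:count}
Let $F$ be a graph on $N$ vertices and let $\lambda_1\ge\dots\ge\lambda_N>0$. Suppose that
\begin{equation}\label{eq:weights}
(1+\lambda_m)^{\Delta(F[S])}\ge 1/\lambda_m
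\end{equation}
for every $m\ge1$ and every set $S$ of $m$ vertices. Then $i(F)\le\prod_{m=1}^N(1+\lambda_m)$.
\end{lemma}

\begin{proof}
Put $P_m=\prod_{j=1}^m(1+\lambda_j)$. We show by induction on $m=|S|$ that $i(F[S])\le P_m$. Both sides are $1$ when $m=0$. For $m\ge1$, take a vertex $v$ of degree $\Delta=\Delta(F[S])$ in $F[S]$. At most $P_{m-1}$ independent sets of $F[S]$ avoid $v$. Those that contain $v$ avoid its $\Delta$ neighbors, so their number is at most
\[
P_{m-1-\Delta}\le(1+\lambda_m)^{-\Delta}P_{m-1}\le\lambda_mP_{m-1},
\]
by the monotonicity of the $\lambda_j$ and \eqref{eq:weights}. The total is at most $(1+\lambda_m)P_{m-1}=P_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Fix $0<\eps<1$. We apply Lemma~\ref{lem:count} to $G$ with the nonincreasing weights
\[
\lambda_m=\begin{cases}1&\text{if }m\le(1+\eps)H,\\ \eps\,(H/m)^{11/10}&\text{if }m>(1+\eps)H.\end{cases}
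\]
Condition \eqref{eq:weights} is trivial in the first case. In the second case, let $|S|=m=xH$. Then $x-1\ge\eps x/2$, so Lemma~\ref{lem:supersat} gives
\[
y:=\lambda_m\,\Delta(G[S])\gtrsim\eps^{11/5}(nx)^{1/10}.
\]
Recall that $1+\lambda\ge2^\lambda$ for $0\le\lambda\le1$. Once $n$ is large in terms of $q$ and $\eps$ alone, we thus have
\[
(1+\lambda_m)^{\Delta(G[S])}\ge2^y\ge y^{11}\ge x^{11/10}/\eps=1/\lambda_m,
\]
which is \eqref{eq:weights}.

Since $V(t)\le(qn)^t=q^{o(n)}$, we may assume $\eps H\ge1$. Hence
\[
\sum_{m>(1+\eps)H}\lambda_m\le\eps\int_H^\infty(H/z)^{11/10}\,dz=10\eps H,
\]
and Lemma~\ref{lem:count} yields $i(G)\le2^{(1+\eps)H}e^{10\eps H}\le2^{(1+16\eps)H}$. As $\eps$ was arbitrary, (a) follows.
\end{proof}

\section{Estimates for Hamming balls}\label{sec:balls}

\subsection{Volume ratios}
Let $s_j=\binom nj(q-1)^j$ be the number of words at distance exactly $j$ from a given word. For $1\le j\le n$,
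\begin{equation}\label{eq:ratio}
\frac{s_{j-1}}{s_j}=\frac{j}{(q-1)(n-j+1)}.
\end{equation}

\begin{lemma}\label{lem:ratio}
For integers $1\le r\le\theta n$, we have $V(r-1)\le\frac{r}{\theta n}V(r)$.
\end{lemma}

\begin{proof}
For $1\le j\le r$, the denominator on the right of \eqref{eq:ratio} is at least $(q-1)n/q=\theta n$. So $s_{j-1}\le\frac r{\theta n}s_j$, and we sum over $j$.
\end{proof}

The same identity gives the last part of the theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
The numbers $s_j/q^n$ form a binomial distribution with mean $\theta n$ and variance at most $n/4$. By Chebyshev's inequality, at least $3/4$ of its mass lies within $\sqrt n$ of $\theta n$. Hence $s_k\gtrsim q^n/\sqrt n$ for some $k$ with $|k-\theta n|\le\sqrt n$.

Let $a=c\sqrt{n\log n}$ for a constant $0<c\le1$, and let $J$ be the set of integers within $2a$ of $\theta n$. For large $n$ we have $a\ge2\sqrt n$ and $k\in J$. For $j\in J$, the ratio \eqref{eq:ratio} equals $\frac{\theta n+O(a)}{\theta n+O(a)}=e^{O(a/n)}$. Multiplying at most $4a$ such ratios, we find that every $j\in J$ satisfies
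\[
s_j\ge e^{-O(a^2/n)}s_k=n^{-O(c^2)}s_k\ge n^{-1/10}s_k,
\]
provided that $c=c_q$ is small enough. If $t>\theta n-a$, then at least $\sqrt n$ elements of $J$ are smaller than $t$. Therefore $V(t)\ge\sqrt n\cdot n^{-1/10}s_k\gtrsim n^{-1/10}q^n$, that is, $H=O(n^{1/10})$.
\end{proof}

\subsection{Intersection of two balls}
The overlap of two balls decays exponentially with the distance between their centers. A bound of this kind is derived from an exact formula in~\cite[Lemma 3.5]{DMZ}, and Kim, Liu, and Tran~\cite{KLT} prove one for linear radii by concentration of measure. For our purposes a union bound is enough. Its first step appears in~\cite{WHW} for the Lee metric.

\begin{lemma}\label{lem:overlap}
If $1\le t\le n$ and $d(u,v)=k\ge1$, then $|B(u,t)\cap B(v,t)|\le(4t/n)^{k/2}\,V(t)$.
\end{lemma}

\begin{proof}
Let $K$ be the set of $k$ coordinates where $u$ and $v$ differ, and let $j=\lceil k/2\rceil$. In each coordinate of $K$, any word disagrees with $u$ or with $v$. So it disagrees with one of the two throughout some $j$-element subset of $K$.

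Let $y$ be a uniformly random word of $B(u,t)$. Given $d(y,u)=r$, the coordinates where $y$ disagrees with $u$ form a uniformly random $r$-element subset of $[n]$. As $r\le t$, this subset contains a prescribed $j$-element set with probability at most $(t/n)^j$. The same holds for $v$. Taking a union bound over the two centers and the $j$-element subsets of $K$, and using $\binom kj\le2^{k-1}$, we get
\[
|B(u,t)\cap B(v,t)|\le2\binom kj\Bigl(\frac tn\Bigr)^jV(t)\le2^k\Bigl(\frac tn\Bigr)^{k/2}V(t).\qedhere
\]
\end{proof}

\section{Supersaturation}\label{sec:supersat}

We begin with the double count of~\cite[Lemma 5.3]{BTW16}, which shows that the balls around the words of a large set have large total overlap. There, each overlap is then bounded by the largest possible one. We use the sum of the sixth powers of the overlaps instead.

\begin{proof}[Proof of Lemma~\ref{lem:supersat}]
Write $w(u,v)=|B(u,t)\cap B(v,t)|/V(t)$. By Lemma~\ref{lem:overlap} and $(4t/n)^3\lesssim n^{-3/2}$, every word $v$ satisfies
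\begin{equation}\label{eq:sixth}
\sum_{u\in[q]^n\setminus\{v\}}w(u,v)^6\le\sum_{k=1}^n\binom nk(q-1)^k\Bigl(\frac{4t}n\Bigr)^{3k}=\Bigl(1+(q-1)\Bigl(\frac{4t}n\Bigr)^3\Bigr)^n-1\lesssim n^{-1/2}.
\end{equation}

The $q^n$ numbers $|S\cap B(y,t)|$, $y\in[q]^n$, add up to $|S|V(t)$. By the Cauchy--Schwarz inequality,
\[
\sum_{u,v\in S}w(u,v)=\frac1{V(t)}\sum_{y\in[q]^n}|S\cap B(y,t)|^2\ge\frac{|S|^2V(t)}{q^n}=\frac{|S|^2}H.
\]
So some $v\in S$ has $\sum_{u\in S}w(u,v)\ge|S|/H$. The term $u=v$ equals $1$. Any other nonzero term comes from a neighbor of $v$, so there are at most $\Delta=\Delta(G[S])$ of them. H\"older's inequality and \eqref{eq:sixth} now give
\[
\frac{|S|}H-1\le\sum_{u\in S\setminus\{v\}}w(u,v)\le\Delta^{5/6}\Bigl(\sum_{u\ne v}w(u,v)^6\Bigr)^{1/6}\lesssim\Delta^{5/6}n^{-1/12}.
\]
Raising this to the power $6/5$ proves the lemma.
\end{proof}

\section{Codes with larger distances}\label{sec:large}

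For $t>10\sqrt n$, every code is so much smaller than $H$ that we can afford to count all small subsets of $[q]^n$. Let $A$ be the largest size of a $t$-error correcting code in $[q]^n$. We need the following special case of the Elias bound~\cite[Theorem 5.2.11]{vL99}, which we prove by the standard inner product argument.

\begin{lemma}[Elias bound]\label{lem:elias}
If $a\ge0$ is an integer with $t+a\le\theta n$ and $2an\le t^2$, then
\[
A\le(2t+1)\frac{q^n}{V(t+a)}.
\]
\end{lemma}

\begin{proof}
Put $r=t+a$, $D=2t+1$ and $L=\theta n$, and take a code of size $A$. By averaging, some ball $B(z,r)$ contains $M\ge AV(r)/q^n$ codewords. It suffices to show that $M\le D$.

For a word $x$, let $\psi(x)\in\mathbb R^{[n]\times[q]}$ have $(i,b)$-entry $\mathbf 1[x_i=b]-1/q$. Then $\langle\psi(x),\psi(y)\rangle=L-d(x,y)$. The sum $\sigma$ of the vectors $\psi(x)$ over the $M$ codewords in $B(z,r)$ satisfies
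\[
\langle\sigma,\psi(z)\rangle\ge M(L-r)\ge0\qquad\text{and}\qquad\|\sigma\|^2\le M^2(L-D)+MD.
\]
Since $\|\psi(z)\|^2=L$, the Cauchy--Schwarz inequality gives $M^2(L-r)^2\le L\bigl(M^2(L-D)+MD\bigr)$. This rearranges to
\[
LD\ge M(r^2-2Lr+LD)=M(r^2-2aL+L)\ge ML,
\]
where the last step uses $2aL\le t^2\le r^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
For any $a$ allowed in Lemma~\ref{lem:elias}, repeated use of Lemma~\ref{lem:ratio} gives
\[
\frac AH\le(2t+1)\frac{V(t)}{V(t+a)}\le3n\prod_{j=1}^a\frac{t+j}{\theta n}.
\]
If $10\sqrt n<t\le n^{4/5}$, then $a=50$ is allowed, and the product is $O(n^{-10})$. If $n^{4/5}<t\le\theta n-2\sqrt{n\log n}$, then $a=\lfloor2\sqrt{n\log n}\rfloor$ is allowed. As $t+a\le\theta n$, the product is then at most
\[
\prod_{i=0}^{a-1}\Bigl(1-\frac i{\theta n}\Bigr)\le\exp\Bigl(-\frac{a(a-1)}{2\theta n}\Bigr)=n^{-2/\theta+o(1)}=o(n^{-2}).
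\]
In both cases $nA=o(H)$. Every code is a subset of $[q]^n$ with at most $A$ elements, so the number of codes is at most $(q^n+1)^A=2^{O(nA)}=2^{o(H)}$.
\end{proof}

\end{document}
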